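# The Emergence of Separate Physical Points in Randomly Thinned Networks: Exact Transition Times and the Number of Disjoint Maximal Subsimplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Requardt's network model of the Planck scale, the physical points are the maximal subsimplices (*mss*) of a graph which starts out complete and gradually loses bonds. We determine how many mutually disjoint *mss* there are when the bonds die in random order. Let $n$ be the number of nodes, $p$ the fraction of dead bonds, and $\delta$ the least number of dead bonds at a node. With high probability the answer is, at all steps with $p$ bounded away from one, the smaller of $\delta+1$ and $(1+o(1))\,n/\log_{1/(1-p)}(np)$. In particular, the first two disjoint points appear at the very step at which the common core of all *mss* vanishes. This takes about $\frac n2\ln n$ dead bonds, rather than the conjectured $n/2$. We also show that the super graph of the *mss* then has diameter two until almost half of all bonds are dead. In the language of graph theory, we determine the idomatic and domatic numbers along the random graph process.

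## 1 Introduction

In [1] M. Requardt proposed that space-time arises from an almost complete network by an *unfolding phase transition* in which bonds are switched off. The maximal cliques of the surviving graph, his *mss*, play the role of physical points. Their intersection graph, the *super graph* $ST$, is meant to carry a near- and far-order.

Section 4 of [1] shows that all *mss* share a common core as long as fewer than $n/2$ bonds are dead (Observations 4.11 and 4.17 there). It is conjectured there that $n/2$ marks the transition to separate points, and that the question should be decided with random graphs. We carry this out. We find the exact step of the transition, and the number of separate points at the later steps as well.

The subsequent papers [2, 3] compute expected numbers of cliques and of overlapping cliques in random graphs, and [4] estimates the number of maximal cliques. These counts do not tell how many *mss* can be mutually disjoint. The step at which the core vanishes follows from a classical theorem of Erdős and Rényi [5]. An empty core does not, however, force even two *mss* to be disjoint.

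Disjoint maximal cliques were studied for deterministic graphs by Erdős, Hobbs and Payan [6]. In the complementary graph they become disjoint independent dominating sets, whose maximal number is called the *idomatic number* in [7]. For random graphs, the size of a single smallest dominating or independent dominating set is known [8, 9, 10]. The closest packing result we know is due to Feige, Halldórsson, Kortsarz and Srinivasan [11]. It gives $(1-o(1))(\delta+1)/\ln\Delta$ disjoint dominating sets in a graph with minimum degree $\delta$ and maximum degree $\Delta$. These sets need not be independent, and in the transition zone their number is too small by a factor of order $\ln\ln n$. We know of no earlier determination of the idomatic number of a random graph.

Remark: Several ideas in the proof are borrowed. First-fit colouring of random graphs goes back to Grimmett and McDiarmid [12]. The use of independent sets in almost edge-disjoint random subgraphs comes from Matula's expose-and-merge method [13, 14]. Enclosing exceptional nodes in a small sparse set is an idea of Łuczak [15]. Treating nodes of low degree first is customary in hitting time theorems [16]. The additional difficulty here is that each set must be both independent and dominating, and these requirements react in opposite ways to the addition of an edge.

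Section 2 states the results, and Section 3 proves the upper bounds. The construction of the disjoint points is in Section 4.

## 2 The Class of Randomly Thinned Networks

**2.1 Definition (Thinning Process):** Start from the complete graph on $n$ nodes and delete its $M=\binom n2$ bonds one by one, in uniformly random order. After $\alpha$ deletions, let $H_\alpha$ be the graph whose *edges* are the dead bonds, and let $\delta$ be its minimum degree.

From now on, neighbours, degrees and independence refer to the graph of dead bonds. We write $N(Y)$ for the set of neighbours of nodes of $Y$, and $N[Y]=Y\cup N(Y)$. A set is *dominating* if every node outside it has a neighbour in it. The *mss* of the surviving network are exactly the independent dominating sets of $H_\alpha$.

**2.2 Definition (Separate Points):** $\nu$ is the largest number of pairwise disjoint *mss*. The *core* is the intersection of all *mss*. The super graph $ST$ has the *mss* as its nodes, two of them being adjacent if they intersect. With $p=\alpha/M$ we put
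$$q=1-p,\qquad d=np,\qquad r=\frac{\ln d}{\ln(1/q)},\qquad \kappa=\frac nr .$$
Thus $q^r=1/d$. For $p\to0$ we have $\kappa\sim d/\ln d$. The same notation is used for the binomial random graph $G(n,p)$.

We write *whp* for "with probability tending to one as $n\to\infty$". Throughout, $0<\varepsilon<1/4$ is fixed.

**2.3 Theorem:** Whp the following holds for all $\alpha\le(1-\varepsilon)M$ simultaneously. If $\delta=0$ then $\nu=1$. If $\delta\ge1$ then
$$\min\{\delta+1,\ (1-\varepsilon)\kappa\}\ \le\ \nu\ \le\ \min\{\delta+1,\ (1+\varepsilon)\kappa\}.$$
The same bounds hold for the domatic number of $H_\alpha$, that is, the largest number of disjoint dominating sets.

**2.4 Corollary:** Let $\alpha_k$ be the first step at which $k$ disjoint *mss* exist.

i) Whp, for all $2\le k\le(1-\varepsilon)\ln n/\ln\ln n$, the step $\alpha_k$ is the first one with $\delta\ge k-1$. In particular, $\alpha_2$ is the step at which the core vanishes.

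ii) For fixed $k\ge2$ and real $x$,
$$\Pr\Big(\alpha_k\le \tfrac n2\big(\ln n+(k-2)\ln\ln n+x\big)\Big)\to\exp\big(-e^{-x}/(k-2)!\big).$$

iii) Whp $\nu=(1+o(1))\kappa$ throughout the range $(1+\varepsilon)\ln n\le d\le(1-\varepsilon)n$.

**2.5 Theorem:** Whp $ST$ is complete for all $\alpha<\alpha_2$ and has diameter exactly two for all $\alpha_2\le\alpha\le(\frac12-\varepsilon)M$.

Remark: Randomness is needed even for $k=2$. Let the dead bonds form a triangle with a pendant edge at each corner. Then $\delta=1$ and the core is empty. Every *mss* contains one end of each pendant edge, so two disjoint *mss* would make the graph bipartite. Hence $\nu=1$.

**2.6 Tools:** Besides the Chernoff bounds, including $\Pr(\mathrm{Bin}\ge t)\le(e\mu/t)^t$ for a binomial variable of mean $\mu$, we use the following known results.

**(T1)** If $mp\to\infty$ and $p\le1-\varepsilon$, the independence number of $G(m,p)$ is whp $(2+o(1))\ln(mp)/\ln(1/q)$ ([17]; [18, Theorems 7.1 and 7.4]).

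**(T2)** Independent Bernoulli variables conditioned on an increasing event can be coupled with unconditioned ones so that they are coordinatewise at least as large (Harris's inequality and Strassen's theorem [19]).

**(T3)** For fixed $j\ge1$, the probability that $\delta\ge j$ at step $\lfloor\frac n2(\ln n+(j-1)\ln\ln n+x)\rfloor$ tends to $\exp(-e^{-x}/(j-1)!)$ [5].

**(T4)** A graph with $m$ nodes and average degree $a$ has an independent set of size at least $m/(1+a)$ (Turán).

Suppose that $\frac12\ln n\le d\le(1-\varepsilon)n$. Then $p\le\ln(1/q)\le p/\varepsilon$, and so
$$\varepsilon\,\frac{n\ln d}{d}\le r\le\frac{n\ln d}{d},\qquad r\ge\varepsilon\ln n,\qquad \frac d{\ln d}\le\kappa\le\frac d{\varepsilon\ln d}.\tag{1}$$
For fixed $K$ and $a>0$, and any $t\ge ar$,
$$\Pr(\mathrm{Bin}(t,p)<K)\le d^{-a+o(1)}.\tag{2}$$
Indeed, we may take $t=\lceil ar\rceil$. The probability is then at most $q^t\sum_{i<K}(tp/q)^i$, and $tp/q=O(\ln d)$.

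## 3 The Primordial Phase and the Obstructions to Separation

**3.1 Observation:** The core is the set of isolated nodes of $H_\alpha$. There are at most $\delta+1$ disjoint dominating sets.

Proof: An isolated node lies in every maximal independent set. A node with a neighbour $w$ is missed by every maximal independent set containing $w$. Every dominating set meets the closed neighbourhood of a node of degree $\delta$. ∎

**3.2 Lemma:** Fix $0<\eta<1$. Whp the following holds for all $\alpha$ with $\frac12\ln n\le d\le(1-\varepsilon)n$.

i) Every dominating set of $H_\alpha$ has more than $(1-\eta)r$ nodes.

ii) If $p\le\frac12-\varepsilon$, then $ST$ has diameter at most two.

Proof: The graph $G(n,\alpha/M)$ has exactly $\alpha$ edges with probability at least $1/(M+1)$. It therefore suffices to bound the failure probability in $G(n,p)$ by $n^{-\omega(1)}$. Put $t=\lfloor(1-\eta)r\rfloor$.

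i) This is the usual first moment bound (cf. [10]). By (1), the expected number of dominating $t$-sets is at most
$$\binom nt(1-q^t)^{n-t}\le\exp\Big(\frac{2n\ln^2d}{d}-\frac{nd^{-1+\eta}}2\Big)\le e^{-n^\eta/3}.$$

ii) A living bond between two *mss* extends to an *mss* meeting both. So two *mss* at distance greater than two are disjoint, and all bonds between them are dead. By i), the graph of dead bonds then contains an induced $K_{t,t}$.

For $p\le\frac12-\varepsilon$ we have $\ln(1/p)\ge(1+b)\ln(1/q)$, with $b=b(\varepsilon)>0$. The expected number of induced copies of $K_{t,t}$ is thus at most
$$\binom nt^2p^{t^2}q^{t(t-1)}\le\exp\Big(t\ln d\,\big[2-(2+b)(1-\eta)+o(1)\big]\Big).$$
Choose $\eta$ so small that the bracket is negative. By (1), the bound is $n^{-\omega(1)}$. ∎

For the lower bound it is convenient to give the bonds independent uniform lifetimes in $[0,1]$. Let $H(p)$ consist of the bonds with lifetime at most $p$. Then $H(p)$ is distributed as $G(n,p)$, and as $p$ grows it runs through the sequence $H_\alpha$.

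**3.3 Lemma:** Whp the graphs $H(p)$ satisfy the following for all $p$ simultaneously.

i) If $0.9\ln n\le d\le\sqrt n$, all degrees are at most $d^2$, and every set of $t\le nd^{-32}$ nodes spans at most $1.05\,t$ edges.

ii) If $(1+\varepsilon)\ln n\le d\le(1-\varepsilon)n$, all degrees exceed $2\kappa$.

iii) If $0.9\ln n\le d\le2\ln n$, any two nodes of degree at most $2\kappa$ are at distance at least $7$.

Proof: i) Let $D\in[d,2d)$ be a power of two. We work in $H(D/n)\supseteq H(p)$. A degree exceeds $D^2/4$ with probability $n^{-\omega(1)}$. The probability that some set of $t\le nD^{-30}$ nodes spans more than $1.05\,t$ edges is at most
$$\sum_{t}\Big[\frac{en}t\Big(\frac{etD}{2n}\Big)^{1.05}\Big]^t\le\sum_{t\ge1}(4D^{-0.45})^t=O(D^{-0.45}).$$
The sum of these bounds over all $D$ is $o(1)$.

ii) Take $D=2^j(1+\varepsilon)\ln n$ with $D\le d<2D$. By (1), $2\kappa\le4D/(\varepsilon\ln D)=o(D)$. Some node of $H(D/n)$ has so small a degree with probability at most $ne^{-(1-o(1))D}$. The sum over $j\ge0$ is $o(1)$.

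iii) A node of degree at most $2\kappa$ has degree at most $5\ln n/(\varepsilon\ln\ln n)$ in $H(0.9\ln n/n)$. For a given node this has probability $n^{-0.9+o(1)}$, even if a bounded number of its pairs are disregarded. Consider paths of length at most $6$ in $H(2\ln n/n)$ with two such ends. Their expected number is at most $6n(2\ln n)^6n^{-1.8+o(1)}=o(1)$. ∎

## 4 The Transition to a Phase of Separate Physical Points

We first construct the required sets up to a very small set of defects. The defects are then removed by a deterministic argument.

**4.1 Definition (Frame):** A *$k$-frame* with *defect set* $X$ consists of pairwise disjoint node sets $O_1,\dots,O_k,W$ and subsets $I_c\subseteq O_c$ such that, for every *colour* $c\le k$:

- **(F1)** $I_c\setminus X$ is independent.
- **(F2)** Every node outside $X\cup O_c$ has at least two neighbours in $I_c$.
- **(F3)** Every node outside $X$ has at least $k+4$ neighbours in $W$.

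Remarks: i) We say that colour $c$ *owns* $O_c$. Owned nodes need not be dominated in advance, since an independent subset of $O_c$ can be extended to a maximal one inside $O_c$.

ii) A frame remains a frame if colours are discarded. It also remains a frame if edges are added to the graph, provided their ends are added to $X$.

**4.2 Proposition:** Fix $C\ge1$ and let $\frac12\ln n\le d\le(1-\varepsilon)n$. With probability $1-d^{-\omega(1)}$, uniformly in $p$, the graph $H=G(n,p)$ has a $k$-frame with $(1-\varepsilon)\kappa\le k\le\kappa$ and $|X|\le nd^{-C}$.

**4.3 Proposition:** Let a graph $H$ have a $k$-frame with defect set $X$, where $k\le\delta(H)+1$. Assume:

- **(S1)** Every set of $t\le77\,|N[X]|$ nodes spans at most $1.05\,t$ edges.
- **(S2)** Any two nodes of degree at most $k+3$ are at distance at least $7$.

Then $H$ has $k$ disjoint independent dominating sets.

### Proof of Proposition 4.2

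Put
$$\gamma=\frac{\varepsilon^2}{3200},\qquad k_0=\lfloor(1-\tfrac\varepsilon2)\kappa\rfloor,\qquad s=\lceil(1-\gamma)r\rceil,\qquad f=q^s .$$
Both $f$ and $g=\Pr(\mathrm{Bin}(s,p)\le1)$ equal $d^{-1+\gamma+o(1)}$. Split the nodes into fixed sets $V_0,R,W$ with $|R|=|W|=\lceil\varepsilon n/8\rceil$. Each $I_c$ will consist of a large part in $V_0$ and a small part in $R$.

**Step 1: The large parts.** For $c=1,\dots,k_0$, scan the unused nodes of $V_0$ in a fixed order. Accept a node into $A_c$ if it has no neighbour among the nodes already in $A_c$. Stop when $|A_c|=s$.

Since $k_0s\le(1-\varepsilon/2)n$, there are always at least $\varepsilon n/5$ unused nodes. Pairs among them have not been inspected in earlier rounds. Each candidate is accepted with conditional probability at least $f$. As $nf\gg s$ and $nf\ge\varepsilon n^\gamma$, all rounds succeed with probability $1-n^{-\omega(1)}$.

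Condition on the outcome $A_1,\dots,A_{k_0}$. This outcome says that each $A_c$ is independent, and that each node passed over in round $c$ has a neighbour among the earlier members of $A_c$. The second condition is an increasing event in the pairs of $V_0$ not lying inside a class.

By (T2), after ignoring some edges inside $V_0$, we may therefore assume that all pairs not inside a class are independent edges of probability $p$. Ignoring these edges is harmless. Edges inside $V_0$ will be used only to certify domination, and the true graph has no edge inside any $A_c$.

**Step 2: Private pairs.** For each node $v$ let
$$L(v)=\{c:\ v\text{ has at most one neighbour in }A_c\}.$$
If $v\in A_c$, then $c\in L(v)$. Every other colour belongs to $L(v)$ independently with probability $g$.

Call $v$ *overloaded* if $|L(v)|>d^{2\gamma}$, or if $v\in R$ and there are more than $2k_0f$ classes $A_c$ in which $v$ has no neighbour. Both counts have mean $d^{\gamma+o(1)}$, so a node is overloaded with probability at most $\exp(-d^{\gamma/2})$. By Markov's inequality, there are at most $nd^{-C-1}$ overloaded nodes with probability $1-d^{-\omega(1)}$.

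Among the nodes which are not overloaded, define
$$Z_c=\{v\notin A_c:\ c\in L(v)\},\qquad S_c=\{u\in R:\ u\text{ has no neighbour in }A_c\}\subseteq Z_c .$$
The nodes of $Z_c$ still have to be dominated by colour $c$. The nodes of $S_c$ may be added to $A_c$.

A pair $\{w,u\}$ with $w\in Z_c$ and $u\in S_c$ is *$c$-private* if $L(w)\cap L(u)=\{c\}$. Otherwise it is *shared*. A pair can be private for at most one colour. With probability $1-d^{-\omega(1)}$, the following hold for all $c$:

- **(L1)** $|Z_c|\le nd^{-1+1.1\gamma}$ and $|S_c|\ge|R|f/2$.
- **(L2)** Each $w\in Z_c$ forms at most $\gamma r/100$ shared pairs with nodes of $S_c$.
- **(L3)** At most $|S_c|\ln d$ of the shared pairs inside $S_c$ are edges.

Property (L1) follows from the Chernoff bounds and the bound on the number of overloaded nodes.

For (L2), fix $w$ and its list, with $|L(w)|\le d^{2\gamma}$. The lists of the nodes $u\in R\setminus\{w\}$ are independent of each other and of $L(w)$. Each contains both $c$ and another member of $L(w)$ with probability at most $d^{2\gamma}g^2$. The number of such $u$ is binomial with mean at most $nd^{-2+4\gamma+o(1)}\le rd^{-1/2}$. It exceeds $\gamma r/100$ with probability at most $(100e\,d^{-1/2}/\gamma)^{\gamma r/100}$, which is $n^{-\omega(1)}$ by (1).

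For (L3), the pairs inside $R$ are independent of the lists and of the sets $S_c$. By (L2) and $rp\le\ln d$, the relevant binomial variable has mean at most $\gamma|S_c|\ln d/100$. The Chernoff bound applies.

Now condition on all lists, on the classes in which each node of $R$ has no neighbour, and on the states of all non-private pairs inside $R$. Assume that the properties above hold. Consider a $c$-private pair $\{w,u\}$ with $u\in S_c$.

- If $w$ lies in no class, the conditioning says nothing about this pair.
- If $w\in A_{c'}$, then $c'\in L(w)\setminus\{c\}$, so $c'\notin L(u)$. All we know about the block $\{u\}\times A_{c'}$ is that it contains at least two edges. This is an increasing event, and different blocks are independent.

Apply (T2) to these blocks. We obtain independent Bernoulli($p$) variables $\xi_e$, one for each private pair $e$, such that $\xi_e=1$ implies that $e$ is an edge. For $e\subseteq R$ the converse also holds. When colour $c$ is being treated, a *private neighbour* means a node joined by a $c$-private pair with $\xi_e=1$.

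**Step 3: The small parts.** Treat the colours in order. Let $F$ be the set of nodes of $R$ owned by earlier colours. Call $c$ *blocked* if $|S_c\cap F|>|S_c|/2$. A blocked colour is discarded.

Suppose $c$ is not blocked. By (L3) and (T4), the set $S_c\setminus F$ has a subset of size at least $|S_c|/(2+8\ln d)$ in which no shared pair is an edge. By (L1) we can choose in it two disjoint sets $P,P'$ of size
$$m=\lceil nd^{-1+0.9\gamma}\rceil .$$
Put $Z=Z_c\setminus(P\cup P')$. These choices are independent of the variables of the $c$-private pairs, which we now reveal in stages. Fix an integer $K\ge2$ with $\gamma(K-1)/2\ge C+4$.

a) *Pairs inside $P$.* The graph $H[P]$ can be coupled as a subgraph of $G(m,p)$, and $mp\sim d^{0.9\gamma}$. By (T1), whp $P$ contains an independent set $J$ of size $\lceil1.7\gamma r\rceil$.

b) *Pairs between $Z$ and $J$.* Let $B$ be the set of nodes of $Z$ with fewer than $K$ private neighbours in $J$. By (L2), each node of $Z$ has at least $1.69\gamma r$ private pairs to $J$. By (2) and (L1),
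$$\mathbb E|B|\le nd^{-1-0.59\gamma+o(1)}.$$
So whp $|B|\le nd^{-1-\gamma/2}$.

c) *Pairs between $B$ and $P'$.* Each $w\in B$ picks $K$ private neighbours in $P'$, if it has that many. It has at least $m/2$ private pairs to $P'$, so it fails with probability at most $\exp(-d^{\gamma/2})$. Let $U$ be the set of picked nodes. Then $p|U|\le\theta:=Kd^{-\gamma/2}$.

d) *Pairs inside $U$ and between $U$ and $J$.* Order $U\cup J$ with $U$ first. Delete every node which has an earlier neighbour in $U$. The remaining set $J^*$ is independent.

Each pair inspected here affects only its later end. It is either a private pair not yet revealed or a shared non-edge. Hence nodes are deleted independently, each with probability at most $\theta$. By Markov's inequality, whp $|J\cap J^*|\ge1.6\gamma r$.

Every node of $Z$ which did not fail in c) has $K$ private neighbours in $U\cup J$. Fewer than two of them survive with probability at most $K\theta^{K-1}$. Let $X_c$ be the set of nodes of $Z$ with fewer than two private neighbours in $J^*$. Then $\mathbb E|X_c|=o(nd^{-C-2})$, so whp $|X_c|\le nd^{-C-2}$.

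e) *The nodes of $P\cup P'$.* Put $j=\lceil1.5\gamma r\rceil$. We claim that whp, for every $j$-set $T\subseteq P$, fewer than $2j$ nodes of $(P\cup P')\setminus T$ have at most one neighbour in $T$.

For fixed $T$, the nodes behave independently. By (L2) and (2), each has at most one neighbour in $T$ with probability at most $d^{-1.49\gamma+o(1)}$. Since $em/j\le d^{0.9\gamma}$, the claim fails with probability at most
$$\binom mj\binom{2m}{2j}d^{-(2.98\gamma-o(1))j}\le d^{(2.7-2.98+o(1))\gamma j}=o(1).$$

If any of the events asserted to hold whp in a)–e) fails, discard the colour. Otherwise put
$$I_c=A_c\cup J^*,\qquad O_c=A_c\cup\{v\in P\cup P':\ v\text{ has at most one neighbour in }J^*\}.$$
The set $I_c$ is independent and contained in $O_c$. Applying e) to a $j$-subset of $J\cap J^*$ gives
$$|O_c\cap R|\le3j\le5\gamma r .\tag{3}$$
Let $v\notin O_c\cup X_c$ be a node which is not overloaded. If $v\notin Z_c$, it has two neighbours in $A_c$. If $v\in Z_c$, it has two neighbours in $J^*$.

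**Step 4: Few colours are discarded.** By (3), at most $5\gamma n$ nodes of $R$ are ever owned. Each of them lies in at most $2k_0f$ of the sets $S_c$. A blocked colour has at least $|R|f/4\ge\varepsilon nf/32$ owned nodes in $S_c$. The number of blocked colours is therefore at most
$$\frac{5\gamma n\cdot2k_0f}{\varepsilon nf/32}=\frac{\varepsilon k_0}{10}.$$

Whatever happened for the earlier colours, an unblocked colour is discarded with probability at most some $\zeta=o(1)$. This happens for at least $\varepsilon k_0/10$ colours with probability at most
$$2^{k_0}\zeta^{\varepsilon k_0/10}\le e^{-k_0}=d^{-\omega(1)}.$$
Thus at least $(1-\varepsilon/5)k_0\ge(1-\varepsilon)\kappa$ colours are retained.

Finally, a node has fewer than $\kappa+4$ neighbours in $W$ with probability $e^{-\Omega(d)}$, because $\kappa=o(d)$. With probability $1-d^{-\omega(1)}$ there are at most $nd^{-C-1}$ such nodes. Let $X$ consist of these nodes, the overloaded nodes, and the sets $X_c$ of the retained colours. Then (F1)–(F3) hold, and
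$$|X|\le2nd^{-C-1}+k_0nd^{-C-2}\le nd^{-C}.\qquad ∎$$

### Proof of Proposition 4.3

If $X=\emptyset$, extend each $I_c$ to a maximal independent subset of $O_c$. By (F2) these sets are dominating. So assume $X\ne\emptyset$.

For a node $v\notin Y$, say that a neighbour $a$ of $v$ is *linked to $Y$* if $H-v$ contains a path of length at most two from $a$ to $Y$. Length zero is allowed.

**Step 1: Enclosing the defects.** Start with $Y=Y_0=N[X]$. While some $v\notin Y$ has two neighbours linked to $Y$, add to $Y$ the node $v$ and the nodes of shortest linking paths for these two neighbours.

If such a move adds $t$ nodes, then $t\le5$, and it adds at least $t+1$ edges to $H[Y]$. Indeed, the paths attach $t-1$ new nodes to the old set, and there are two further edges at $v$.

Suppose $2|Y_0|$ moves were made, adding $t\le10|Y_0|$ nodes in total. The resulting set would span at least $t+2|Y_0|>1.05(|Y_0|+t)$ edges, contradicting (S1). So the procedure stops with $|Y|\le11|Y_0|$, and then
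$$\text{every }v\notin Y\text{ has at most one neighbour linked to }Y.\tag{4}$$

**Step 2: Ordering $Y$.** We claim that every non-empty $Y'\subseteq Y$ contains a node $y$ with at most two neighbours linked to $Y'\setminus\{y\}$.

Otherwise choose, for each $y\in Y'$, three such neighbours with linking paths. Together with the edges from $y$ to these neighbours, we obtain a subgraph on $Y'$ and $t\le6|Y'|$ further nodes. In it, the nodes of $Y'$ have degree at least three and the others have degree at least two. It therefore has at least $1.5|Y'|+t>1.05(|Y'|+t)$ edges. It has at most $77|Y_0|$ nodes, so this contradicts (S1).

Call a node *thin* if its degree is at most $k+3$. By (F3), all thin nodes lie in $X$. Applying the claim repeatedly, we order the other nodes of $Y$ so that each has at most two neighbours linked to the set of its predecessors.

Each such node $y$ also has at most two neighbours linked to the set of thin nodes. By (S2), at most one thin node lies within distance three of $y$. Three neighbours linked to this node would give a subgraph on at most eight nodes with more edges than nodes, contradicting (S1).

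**Step 3: Colouring around $Y$.** We construct a proper partial colouring, supported in $N[Y]\cap(Y\cup W)$, such that all $k$ colours occur in $N[y]$ for every $y\in Y$.

First, for each thin node $z$, give $z$ and $k-1$ of its neighbours the $k$ different colours. This is possible since $k\le\delta(H)+1$. These nodes lie in $N[X]\subseteq Y$. By (S2), no conflicts arise.

Next treat the other nodes $y\in Y$ in order. Each has at least $k+4$ neighbours in $Y\cup W$. For $y\notin X$ this is (F3). For $y\in X$ it holds because $y$ is not thin and $N(y)\subseteq Y$.

By Step 2, at least $k$ of these neighbours are linked neither to the predecessors of $y$ nor to the thin nodes. Every node coloured so far lies in the closed neighbourhood of a predecessor or of a thin node. Hence these $k$ neighbours are uncoloured, and they have no coloured neighbour except possibly $y$.

If $y$ is uncoloured, give them the $k$ different colours. If $y$ is coloured, give $k-1$ of them the remaining colours. The colouring stays proper.

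**Step 4: Merging with the frame.** Let $Q_c$ be the set of nodes which received colour $c$. Put
$$O_c'=Q_c\cup(O_c\setminus Y),\qquad I_c'=Q_c\cup\big(I_c\setminus(Y\cup N(Q_c))\big).$$
The sets $O_c'$ are pairwise disjoint, because $Q_c\subseteq Y\cup W$. Each $I_c'\subseteq O_c'$ is independent by (F1).

Let $v\notin O_c'$. If $v\in Y$, it has a neighbour in $Q_c$ by Step 3. If $v\notin Y$, then $v\notin X\cup O_c$, so $v$ has two neighbours in $I_c$ by (F2). A neighbour of $v$ in $I_c\setminus I_c'$ either lies in $Y$ or is adjacent to a node of $Q_c\subseteq N[Y]\setminus\{v\}$. In both cases it is linked to $Y$. By (4), at least one of the two neighbours belongs to $I_c'$.

Thus $I_c'$ dominates every node outside $O_c'$. Extending each $I_c'$ to a maximal independent subset of $O_c'$ gives $k$ disjoint independent dominating sets. ∎

### Proof of Theorem 2.3

By (T3), whp $\delta=0$ as long as $d\le0.95\ln n$. The case $\delta=0$ and the upper bounds follow from Observation 3.1 and Lemma 3.2 i). They apply to arbitrary dominating sets. It remains to prove the lower bound on $\nu$.

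Whp $H(p)$ has $(1+o(1))pM$ edges, uniformly for $d\ge0.9\ln n$. Passing from $H_\alpha$ to $H(p)$ therefore changes $\kappa$ only by a factor $1+o(1)$. As $\varepsilon$ is arbitrary, it suffices to show that whp
$$\nu(H(p))\ge\min\{\delta+1,(1-2\varepsilon)\kappa\}\qquad\text{whenever }0.9\ln n\le d\le(1-2\varepsilon)n .$$

Define a grid by $d_0=0.9\ln n$ and $d_{i+1}=d_i+d_i^{-300}$, continued up to $(1-\varepsilon)n$. An interval $[t,t+1)$ contains $O(t^{300})$ grid points. So whp the conclusion of Proposition 4.2, with $C=300$, holds at all grid points. Let $d_i\le d<d_{i+1}$.

*Case $d_i>n^{1/50}$.* The defect sets at $d_i$ and $d_{i+1}$ are empty. The corresponding values of $p$ differ by at most $n^{-7}$, and whp no two lifetimes are that close. Hence $H(p)$ coincides with one of the two grid graphs. Proposition 4.3, with $X=\emptyset$, gives the bound.

*Case $d_i\le n^{1/50}$.* The expected number of edges arriving between the two grid points is at most $nd_i^{-300}$. Since $nd_i^{-36}\ge n^{0.28}$, whp the actual number is at most $nd_i^{-36}$, for all such $i$. Adding their ends to $X$, we obtain a frame in $H(p)$ with at least $(1-2\varepsilon)\kappa$ colours and $|X|\le nd^{-35}$. Discard colours, if necessary, until their number $k$ is at most $\delta+1$.

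By Lemma 3.3 i), $77|N[X]|\le77(d^2+1)nd^{-35}\le nd^{-32}$, and (S1) holds. Since $k+3\le2\kappa$, Lemma 3.3 ii) and iii) give (S2). Proposition 4.3 completes the proof. ∎

### Proof of Corollary 2.4 and Theorem 2.5

Once $\delta\ge1$, whp $d\ge(1-o(1))\ln n$ by (T3). Then $\kappa\ge(1-o(1))\ln n/\ln\ln n$ by (1). Theorem 2.3, applied with $\varepsilon/2$, and Observation 3.1 give part i) of the corollary. Part ii) follows from i) and (T3). Part iii) follows from Theorem 2.3 and Lemma 3.3 ii), as $\varepsilon$ can be taken arbitrarily small.

Before step $\alpha_2$ any two *mss* intersect, so $ST$ is complete. From $\alpha_2$ on, whp $\nu\ge2$ by Theorem 2.3, so the diameter is at least two. Lemma 3.2 ii) gives the matching upper bound. ∎

## 5 Comments and Concluding Remarks

Under random thinning, the unfolding described in [1] has three stages.

1. Until about $\frac n2\ln n$ bonds are dead, all proto points share a core. The conjectured threshold $n/2$ is too small by a factor $\ln n$.
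2. The core then vanishes, and at the same step the first two separate points appear. Further ones appear one at a time, exactly when $\delta$ increases, for as long as $\delta+1\le(1-\varepsilon)\kappa$.
3. From $d=(1+\varepsilon)\ln n$ on, the number of separate points is $(1+o(1))\kappa$. A largest disjoint family then covers all but $o(n)$ nodes, by Lemma 3.2 i).

For example, almost every graph has $(1+o(1))\,n/\log_2n$ disjoint maximal cliques, and no more.

Separate points do not by themselves produce a far-order. By Theorem 2.5, any two *mss* meet a common third one until almost half of the bonds are dead. A large super graph diameter in this range would require the dynamics to select the dying bonds in a correlated way.

Our results concern the random model, and we make no claim about individual orbits of the deterministic local laws of [1]. We leave open the final stage $p\to1$, and the question of when all nodes can be partitioned exactly into *mss*.
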